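\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Sharp asymptotics of Yau's gradient estimate on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the optimal constant in Yau's gradient estimate on complete K\"ahler $n$-folds with $\Ric\geq-2(n+1)$ is $2n+\frac14+o(1)$ as $n\to\infty$, halfway between the value for complex hyperbolic space and the Riemannian bound. We also obtain the corresponding result for $\Delta u=\lambda u$, uniformly in $\lambda\geq0$.
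\end{abstract}

\maketitle

\section{Introduction}

A positive harmonic function $u$ on a complete Riemannian manifold of dimension $N$ with $\Ric\geq-K$ satisfies \textit{Yau's gradient estimate}
\begin{align}\label{yau}
|\nabla\log u|\leq\sqrt{(N-1)K}.
\end{align}
The estimate goes back to \cite{Yau75} and \cite{ChY75}. The constant in (\ref{yau}) is due to Li--Wang \cite{LW02} and is attained on real hyperbolic space.

For a K\"ahler manifold of complex dimension $n\geq2$, we normalise the lower bound to be $\Ric\geq-2(n+1)$. This is the Ricci curvature of complex hyperbolic space $\mathbb{CH}^n$ with holomorphic sectional curvature $-4$. The right hand side of (\ref{yau}) is then $2n+\frac12+O(1/n)$, whereas the Poisson kernel of $\mathbb{CH}^n$ has $|\nabla\log u|=2n$. The problem is to locate the optimal K\"ahler constant between these two values.

The earlier results are of two kinds. On the pointwise side, Liu \cite{Liu14} proved that the constant in (\ref{yau}) can be lowered by some positive amount depending on $n$. On the integral side, Munteanu \cite{Mun09} and Munteanu--Wang \cite{MW19} proved averaged gradient estimates with the constant of $\mathbb{CH}^n$, which lead to sharp bounds for the bottom of the spectrum. Neither kind identifies the optimal pointwise constant.

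Here we determine this constant up to an additive error that tends to zero with $1/n$. For $\lambda\geq0$, let $C(n,\lambda)$ be the supremum of $|\nabla\log u|$ over all complete K\"ahler $n$-folds with $\Ric\geq-2(n+1)$ and all positive solutions of $\Delta u=\lambda u$ on them. The value attained on $\mathbb{CH}^n$ is
\begin{align*}
s=s(n,\lambda):=n+\sqrt{n^2+\lambda}.
\end{align*}

\begin{theorem}\label{main}
There is a sequence $\varepsilon_n\to0$ such that, for all $n\geq2$ and $\lambda\geq0$,
\begin{align*}
\frac14-\frac2n\leq C(n,\lambda)-s(n,\lambda)\leq\frac14+\varepsilon_n.
\end{align*}
In particular, $C(n,0)=2n+\frac14+o(1)$.
\end{theorem}

So the best gap in Liu's theorem converges to $\frac14$, and neither real nor complex hyperbolic space gives the right constant. We do not find the exact value of $C(n,\lambda)$ for a fixed $n$, and we do not treat $\lambda<0$.

The lower bound in Theorem \ref{main} is realised by Einstein metrics.

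\begin{theorem}\label{lower}
For each $n\geq8$, there is a complete K\"ahler $n$-fold with $\Ric=-2(n+1)g$ on which, for every $\lambda\geq0$, some positive solution of $\Delta u=\lambda u$ has $|\nabla\log u|=s+\frac14-\frac2n$ along a complex curve.
\end{theorem}

These metrics belong to a known family on Hartogs domains (\cite{Cal79}, \cite{Bla86}, \cite{WYZR06}), and we describe them by the momentum construction of Hwang--Singer \cite{HS02}. The point is to choose the right member of the family.

The main part of the paper is the matching upper bound.

\begin{theorem}\label{upper}
For every $\eta\in(0,\frac12)$, there is a constant $C_\eta$ with the following property. If $(M,g)$ is a complete K\"ahler manifold of complex dimension $n\geq2$ with $\Ric\geq-2(n+1)g$, and $u>0$ solves $\Delta u=\lambda u$ with $\lambda\geq0$, then
\begin{align*}
|\nabla\log u|\leq s+\frac14+5\eta+C_\eta\,n^{-1/4}.
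\end{align*}
\end{theorem}

The K\"ahler condition places no restriction on the Hessian of $\log u$ at a single point, so the maximum principle alone does not see it. As in \cite{Mun09} and \cite{Liu14}, we use it through a divergence identity. We integrate that identity against $u$ times the heat kernel based at an almost maximum of $|\nabla\log u|$. This forces the Hessian to deviate from that of the real hyperbolic model, by an amount which depends on the Fisher information of the heat kernel. The latter is controlled by the Bakry--\'Emery calculus \cite{BE85}, in the form used for entropic interpolations \cite{Leo17}.

The remaining sections are arranged in this way. Section 2 constructs the examples and proves Theorem \ref{lower}. Section 3 records pointwise properties of $\log u$, and Section 4 turns them into integral estimates. In Section 5, we bring in the K\"ahler condition and prove Theorems \ref{upper} and \ref{main}.

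\section{Calabi's Ansatz over the hyperbolic plane}

We construct a K\"ahler--Einstein metric on a ball bundle over the upper half plane $\mathbb H$ whose zero section has curvature $-1$. For $\mathbb{CH}^n$, this curvature would be $-4$. The equation $\Delta u=\lambda u$ then separates, and Theorem \ref{lower} becomes a question about a linear ODE.

\subsection{Notation and set-up}
Put $\gamma=\frac{2n+1}{2n-2}$. For $(z,\xi)\in\mathbb H\times\mathbb C^{n-1}$, let
\begin{align*}
\psi=-4\log\operatorname{Im}z,\qquad t=\psi+\gamma^{-1}\log|\xi|^2,\qquad M=\{t<0\},
\end{align*}
where $t=-\infty$ on $\{\xi=0\}$. For $\tau\geq1$, define $Q$, $\varphi$ and $\Omega>0$ by
\begin{align*}
Q=\tau(\tau-1)^{n-2},\quad \varphi=\tau(\tau-1)\Omega^2,\quad
\Omega^2=1+\frac{3}{2n}\Big(\frac1\tau+\frac{1}{(n-1)\tau^2}\Big).
\end{align*}
Then $\varphi Q=\tau^2(\tau-1)^{n-1}+\frac32\int_1^\tau Q$, and hence
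\begin{align}\label{profile}
(\varphi Q)'=\big((n+1)\tau-\tfrac12\big)Q,\qquad \varphi(1)=0,\qquad\varphi'(1)=\gamma.
\end{align}
We regard $\tau$ as a function on $M$ through $t=-\int_\tau^\infty dx/\varphi(x)$, so that $d\tau/dt=\varphi$. Choose $k(t)$ with $k'=\tau-1$, set $\Phi=\psi+k(t)$, and let $g$ be the metric with K\"ahler form $\omega=\frac12\ddb\Phi$. Away from $\{\xi=0\}$,
\begin{align}\label{metric}
2\omega=\tau\,\ddb\psi+\frac{\tau-1}{\gamma}\,\ddb\log|\xi|^2+\varphi\,\sqrt{-1}\,\partial t\wedge\bar\partial t>0 .
\end{align}
The form $\frac12\ddb\psi$ belongs to the metric $|dz|^2/(\operatorname{Im}z)^2$ of curvature $-1$.

\begin{lemma}\label{KE}
The metric $g$ is smooth and complete on $M$, and $\Ric=-2(n+1)g$.
\end{lemma}

\begin{proof}
Since $\varphi'(1)=\gamma$, the function $\tau-1$ is an analytic function of $e^{\gamma t}=|\xi|^2e^{\gamma\psi}$ which vanishes at $0$ with positive derivative. So $k$ is also analytic in $e^{\gamma t}$ with positive derivative at $0$, and $\omega$ extends as a K\"ahler form across $\{\xi=0\}$.

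By (\ref{metric}), the projection to $\mathbb H$ does not increase lengths and $|\nabla\tau|^2=4\varphi$. As $\int^\infty\varphi^{-1/2}=\infty$, both $\tau$ and the hyperbolic distance of $z$ from $\sqrt{-1}$ stay bounded on bounded subsets of $M$. Such subsets are therefore relatively compact.

Finally, we have $\log\psi_{z\bar z}=\psi/2$. Up to additive constants, (\ref{metric}) and (\ref{profile}) give
\begin{align*}
\log\det(\Phi_{i\bar j})&=\tfrac12\psi+\log(\varphi Q)-(n-1)\log|\xi|^2,\\
\log(\varphi Q)&=(n+1)k+(n+\tfrac12)t.
\end{align*}
Because $(n-1)\log|\xi|^2=(n+\frac12)(t-\psi)$, we find that $\log\det(\Phi_{i\bar j})-(n+1)\Phi$ is constant.
\end{proof}

\subsection{Separation of variables}
We look for solutions of the form $u=(\operatorname{Im}z)^\alpha v(\tau)$. The gradients of the two factors are orthogonal. Taking traces with respect to (\ref{metric}), we see that $\Delta u=\lambda u$ is equivalent to
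\begin{align}\label{ode}
\mathcal Lv:=\frac{(\varphi Qv')'}{Q}+\Big(\frac{\alpha(\alpha-1)}{4\tau}-\frac\lambda4\Big)v=0,
\end{align}
and that
\begin{align}\label{gradex}
|\nabla\log u|^2=\frac{\alpha^2}{\tau}+4\varphi\Big(\frac{v'}{v}\Big)^2.
\end{align}
Equation (\ref{ode}) has a regular singular point at $\tau=1$ with exponents $0$ and $2-n$. So it has a solution $v$ which is analytic on $[1,\infty)$ with $v(1)=1$. To show that $v$ stays positive, we use a supersolution.

\begin{lemma}\label{super}
Let $n\geq8$, $\delta=\frac14-\frac2n$ and $\alpha=s+\delta$. Set $\beta=s/2$ and define $\bar v>0$ by $\bar v(1)=1$ and $\bar v'/\bar v=-\beta/(\tau\Omega)$. Then $\mathcal L\bar v\leq0$.
\end{lemma}

\begin{proof}
Write $\theta=1/\tau$. Using $\lambda/4=\beta(\beta-n)$, we compute
\begin{align*}
\frac{\mathcal L\bar v}{\bar v}=-\beta\big[(\Omega-1)(n-\theta)-\theta+(\tau-1)\Omega'\big]-\theta\beta^2+\theta\,\frac{\alpha(\alpha-1)}4 .
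\end{align*}
From $\sqrt{1+r}\geq1+\frac r2-\frac{r^2}{8}$ with $r=\frac{3\theta}{2n}$, we obtain
\begin{align*}
(\Omega-1)(n-\theta)\geq\frac{3\theta}{4}\Big(1-\frac{11}{8n}\Big).
\end{align*}
Moreover,
\begin{align*}
|(\tau-1)\Omega'|\leq\frac\tau2|(\Omega^2)'|\leq\frac{3\theta}{4n}\Big(1+\frac{2}{n-1}\Big)\leq\frac{3\theta}{4n}\cdot\frac97 .
\end{align*}
As $\frac34(\frac{11}8+\frac97)<2$, the square bracket is at least $-\theta(\frac14+\frac2n)$. Since $\alpha=2\beta+\delta$, it follows that
\begin{align*}
\frac{\mathcal L\bar v}{\bar v}\leq\theta\Big(\beta\big(\delta-\tfrac14+\tfrac2n\big)+\frac{\delta(\delta-1)}4\Big)\leq0. \qquad\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{lower}}
Take $\alpha$ and $\bar v$ as in Lemma \ref{super}. The Wronskian $W=\varphi Q(v'\bar v-v\bar v')$ vanishes at $\tau=1$ and satisfies $W'=-Qv\,\mathcal L\bar v\geq0$ as long as $v>0$. Thus $v/\bar v$ is non-decreasing up to the first zero of $v$, and so $v$ has no zero. Hence $u=(\operatorname{Im}z)^\alpha v(\tau)$ is a smooth positive solution of $\Delta u=\lambda u$ on the manifold of Lemma \ref{KE}. By (\ref{gradex}), we have $|\nabla\log u|=\alpha$ on the curve $\{\xi=0\}$. \qed

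\begin{example}[Complex hyperbolic space]\label{CH}
A Busemann function $B$ of $\mathbb{CH}^n$ satisfies $|\nabla B|=1$ and $\Delta B=2n$. So $u=e^{-sB}$ solves $\Delta u=\lambda u$, and $C(n,\lambda)\geq s$ for every $n$.
\end{example}

\section{Properties of $\log u$}

From now on, $(M,g)$ and $u$ are as in Theorem \ref{upper}, and $M$ is connected. In this section, we rewrite the Bochner formula in a suitable normalisation and recover the Riemannian bound.

Let $N=2n$ and $R=\Ric+(N+2)g\geq0$. We have $s\geq N$ and $s(s-N)=\lambda$. Define
\begin{align*}
\sigma=\frac sN\geq1,\qquad \nu=2\sigma-1\geq1,\qquad \kappa=2-\frac1\sigma=\frac{2\nu}{1+\nu}\in[1,2).
\end{align*}
Put $f=\log u$ and $L=\Delta+2\ip{\nabla f}{\nabla\,\cdot\,}$. We introduce a vector field $a$, a function $w$ and a symmetric tensor $E$ by
\begin{align}\label{defE}
a=\frac{\nabla f}{s},\qquad w=s(|a|^2-1),\qquad \nabla a=-(g-a\otimes a+E).
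\end{align}
Vectors and $1$-forms are identified, and tensors carry the Hilbert--Schmidt norm. In Example \ref{CH}, we have $w=0$ and $E=Ja\otimes Ja$.

\begin{lemma}\label{bochner}
With $D=|E|^2+R(a,a)$, we have
\begin{gather}
\dv a=-(N+w),\qquad \tr E=w+|a|^2,\qquad \nabla w=2wa-2sEa,\label{first}\\
Lw=2s(D-1+\kappa w)+2\ip{\nabla w}{a}-4w-\frac{2w^2}{s}.\label{Lw}
\end{gather}
\end{lemma}

\begin{proof}
The identities (\ref{first}) follow from (\ref{defE}) and $\Delta f=\lambda-|\nabla f|^2$. The Bochner formula gives
\begin{align*}
Lw=2s\big(|\nabla a|^2+R(a,a)-(N+2)|a|^2\big).
\end{align*}
By (\ref{defE}) and (\ref{first}),
\begin{align*}
|\nabla a|^2&=N+2w+|a|^4-2E(a,a)+|E|^2,\\
-2sE(a,a)&=\ip{\nabla w}{a}-2w|a|^2.
\end{align*}
Substituting these and $|a|^2=1+w/s$ yields (\ref{Lw}).
\end{proof}

The Li--Yau inequality \cite{LY86}, applied to the positive solution $e^{\lambda t}u$ of the heat equation, shows that $\nabla f$ is bounded. Let $w_0=\sup_Mw$. If $w_0\leq0$, then $|\nabla f|\leq s$ and there is nothing to prove. So we assume $w_0>0$, and note that
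\begin{align}\label{w0S}
|\nabla f|\leq\sqrt{s^2+sw_0}\leq s+\frac{w_0}2 .
\end{align}

\begin{lemma}\label{crude}
We have $w_0\leq(\kappa-\frac1n)^{-1}$. In particular, $w_0\leq2$, $|a|^2\leq1+\frac2s\leq\frac32$, and $w_0\leq\frac12+\frac1{2\nu}+\frac2n$.
\end{lemma}

\begin{proof}
By the Omori--Yau maximum principle \cite{Yau75}, there is a sequence of points along which $w\to w_0$, $|\nabla w|\to0$ and $\limsup Lw\leq0$. Where $w>0$, we have $2s|E|^2\geq2s(\tr E)^2/N\geq2w^2/s$. So (\ref{Lw}) gives $2s(\kappa w_0-1)\leq4w_0$, and $2/s\leq1/n$.
\end{proof}

We will need to discount the region in which $w$ is far below $w_0$. For this, let
\begin{align*}
\epsilon=N^{-1/2},\qquad \Theta=e^{-\epsilon(w_0-w)}\in(0,1],\qquad Z=\frac{1-\Theta}{\epsilon}.
\end{align*}

\begin{lemma}\label{Zlemma}
The bounded function $Z\geq0$ satisfies
\begin{align*}
2s\kappa Z-LZ\geq2s\big(\Theta\,(D+\kappa w_0-1)-4\epsilon\big).
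\end{align*}
\end{lemma}

\begin{proof}
We have $-LZ=\Theta(Lw+\epsilon|\nabla w|^2)$. In (\ref{Lw}), we estimate
\begin{align*}
\epsilon|\nabla w|^2+2\ip{\nabla w}{a}\geq-2\sqrt N,\qquad -4w-\frac{2w^2}{s}\geq-10,
\end{align*}
where the second inequality uses $-s\leq w\leq2$. The claim follows because $\Theta(w_0-w)\leq Z$ and $10+2\sqrt N\leq8s\epsilon$.
\end{proof}

\section{Averaging with the heat kernel}

We now integrate Lemma \ref{Zlemma} along the diffusion generated by $L$ and estimate the density of this diffusion. The K\"ahler condition is still not used.

\subsection{The measures}
Fix $p\in M$ with $w(p)\geq w_0-\epsilon$, so that $Z(p)\leq\epsilon$. Let $H_t$ be the heat kernel based at $p$, and put
\begin{align*}
h=\log H_t,\qquad m=\frac{e^{-\lambda t}\,uH_t}{u(p)},\qquad b=\frac{\nabla\log m}{N}=\sigma a+\frac{\nabla h}{N}.
\end{align*}
We use the following standard facts for complete manifolds with Ricci curvature bounded below. Here $d$ is the distance from $p$.
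\begin{itemize}
\item[(i)] A non-negative solution of the heat equation is determined by its initial value \cite{LY86}. Applied to $e^{\lambda t}u$, this shows that $m\,dV$ is a probability measure. It converges weakly to $\delta_p$ as $t\to0$.
\item[(ii)] For $t$ in a compact subset of $(0,\infty)$, there is a constant $A$ such that $A^{-1}e^{-Ad^2}\leq H_t\leq Ae^{-d^2/A}$, see \cite{CY81} and \cite{LY86}. Hamilton's gradient estimate for bounded positive solutions, valid on complete manifolds by \cite{Kot07}, then gives $|\nabla h|\leq A'(1+d)$.
\end{itemize}
Since $u$ and the volume of balls grow at most exponentially, all powers of $|\nabla h|$ are integrable against $m\,dV$, locally uniformly in $t>0$.

We write $\E_t[F]=\int_MFm\,dV$. Let $\chi$ be a Lipschitz cut-off function which equals $1$ on $B(p,\varrho)$, vanishes outside $B(p,2\varrho)$ and satisfies $|\nabla\chi|\leq1/\varrho$. Letting $\varrho\to\infty$ shows that
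\begin{align}\label{ibp}
\E_t\big[\dv Y+N\ip{Y}{b}\big]=0
\end{align}
whenever $|Y|$ and the integrand are integrable. For $Y=a$, this reads
\begin{align}\label{energy}
\E_t\big[\ip{a}{\nabla h}\big]=-N(\sigma-1),\qquad\text{i.e.}\qquad \E_t\big[\ip{\nabla f}{\nabla h}\big]=-\lambda .
\end{align}
We also note that $\partial_tm=\dv\big(m(\nabla h-\nabla f)\big)$. The natural time variable is
\begin{align*}
y=1-e^{-2s\kappa t}=1-e^{-2N\nu t}\in(0,1),
\end{align*}
and we write $\E_y$ for $\E_{t(y)}$.

\begin{lemma}\label{integrated}
For all $y_1\in(0,1)$, we have
\begin{align*}
\kappa(1-y_1)\,\E_{y_1}[Z]+\int_0^{y_1}\E_y\big[\Theta\,(D+\kappa w_0-1)\big]\,dy\leq6\epsilon .
\end{align*}
\end{lemma}

\begin{proof}
We multiply the identity
\begin{align*}
\partial_t(mZ)=\dv\big(mZ(\nabla h-\nabla f)-m\nabla Z\big)+m\,LZ
\end{align*}
by $\chi^2e^{-2s\kappa t}$, integrate over $M\times[t_0,t_1]$ with $t_0>0$, and apply Lemma \ref{Zlemma}. By (\ref{first}), $|\nabla Z|$ is bounded by a multiple of $\Theta(1+|E|)$. So the divergence contributes at most a multiple of $\varrho^{-1}(1+\iint\chi^2\Theta|E|^2m)$, which is absorbed by the term $\Theta D$ as $\varrho\to\infty$. Now let $t_0\to0$ and use $dy=2s\kappa e^{-2s\kappa t}dt$. The left hand side of the claim is then bounded by $\kappa Z(p)+4\epsilon\leq6\epsilon$.
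\end{proof}

\subsection{The Fisher information}
Let $I(t)=\E_t[|\nabla h|^2]$.

\begin{lemma}\label{fisher}
The function $I$ is locally absolutely continuous, and
\begin{align}\label{Iprime}
I'=-2\,\E_t\big[|\nabla^2h|^2+R(\nabla h,\nabla h)\big]+2(N+2)I .
\end{align}
Moreover,
\begin{align}\label{Xbound}
\frac{I}{N^2}-(\sigma-1)^2\leq\frac{\nu+2\sigma^2/N}{y},\qquad \E_y\big[|b-a|^2\big]\leq\frac{\nu+4\sigma^2/N}{y}.
\end{align}
\end{lemma}

\begin{proof}
Put $G=|\nabla h|^2$. From $\partial_th=\Delta h+G$ and the Bochner formula, we obtain
\begin{align*}
\partial_t(mG)=\dv\big(mG(\nabla h-\nabla f)+m\nabla G\big)-2m\big(|\nabla^2h|^2+\Ric(\nabla h,\nabla h)\big).
\end{align*}
We integrate against $\chi^2$ over $M\times[t_0,t_1]$. Since $|\nabla G|\leq2|\nabla h||\nabla^2h|$, the divergence contributes at most a multiple of $\varrho^{-1}(1+\iint\chi^2|\nabla^2h|^2m)$. Letting $\varrho\to\infty$ shows first that $|\nabla^2h|^2+R(\nabla h,\nabla h)$ is integrable, and then that (\ref{Iprime}) holds.

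By (\ref{ibp}) and (\ref{energy}), we have $\E_t[\Delta h]=\lambda-I$ for almost every $t$. Hence $I'\leq-\frac2N(I-\lambda)^2+2(N+2)I$. As $\lambda=N^2\sigma(\sigma-1)$, the function $P=I/N^2-(\sigma-1)^2$ satisfies
\begin{align*}
P'\leq-2NP(P-\nu)+4P+4(\sigma-1)^2 .
\end{align*}
Wherever $P\geq1$, the right hand side is at most $-2NP(P-\tilde\nu)$ with $\tilde\nu=\nu+2\sigma^2/N$. We compare $P$ with the solution $\tilde\nu/(1-e^{-2N\tilde\nu(t-t_0)})\geq1$ of the corresponding equation, which is infinite at $t_0$. Letting $t_0\to0$ gives $P\leq\tilde\nu/y$.

Finally, $b-a=(\sigma-1)a+\nabla h/N$. So (\ref{energy}) and Lemma \ref{crude} imply
\begin{align*}
\E_t\big[|b-a|^2\big]=P+(\sigma-1)^2\,\E_t\big[|a|^2-1\big]\leq P+\frac{2\sigma^2}{N}.\qquad\qedhere
\end{align*}
\end{proof}

\subsection{Uniform estimates}\label{uniform}
Fix $\eta\in(0,\frac12)$ and assume that $\nu\leq1/\eta$. In what follows, $C$ denotes constants which depend \textit{only} on $\eta$. We abbreviate
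\begin{align*}
\E[F]=\int_\eta^{1-\eta}\E_y[F]\,dy .
\end{align*}

\begin{lemma}\label{bounds}
We have $\Theta w^2\leq CN$ and
\begin{gather*}
\E[1-\Theta]\leq CN^{-1/2},\qquad \E\big[\Theta D+|b|^2\big]\leq C,\\
\E\Big[\Theta\big(|\nabla a|^2+|\nabla b|^2+R(b,b)\big)+\frac{|\nabla\Theta|^2}{\Theta}\Big]\leq CN .
\end{gather*}
\end{lemma}

\begin{proof}
The pointwise bound follows from the definition of $\Theta$ and $0<w_0\leq2$. Lemma \ref{integrated} gives $(1-y)\E_y[Z]\leq4$ and $\E[\Theta D]\leq4$. Together with $1-\Theta=\epsilon Z$ and (\ref{Xbound}), this proves the first line.

The range $\eta\leq y\leq1-\eta$ is a time interval of length at most $C/N$, on which $I\leq CN^2$ and $dy\leq CN\,dt$. Integrating (\ref{Iprime}) over it yields
\begin{align*}
\E\big[|\nabla^2h|^2+R(\nabla h,\nabla h)\big]\leq CN^3 .
\end{align*}
The second line now follows from the pointwise estimates
\begin{gather*}
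|\nabla a|\leq C\sqrt N+|E|,\qquad |\nabla b|\leq\sigma|\nabla a|+N^{-1}|\nabla^2h|,\\
R(b,b)\leq2\sigma^2R(a,a)+2N^{-2}R(\nabla h,\nabla h),\\
\frac{|\nabla\Theta|^2}{\Theta}=\epsilon^2\Theta|\nabla w|^2\leq \frac CN\,\Theta\,(w^2+N^2|E|^2).\qquad\qedhere
\end{gather*}
\end{proof}

\section{The upper bound}

We keep the notation and the assumptions of Section \ref{uniform}.

\subsection{A lower bound for the Hessian}
If the term $D$ in Lemma \ref{integrated} is discarded, only the Riemannian estimate remains. The next proposition says how much of $D$ is forced by the K\"ahler condition. Let
\begin{align*}
\Psi(X)=\Big(\frac{X}{1+X}\Big)^2 .
\end{align*}

\begin{prop}\label{key}
We have
\begin{align*}
\E\big[\Theta|E|^2\big]\geq\E\big[\Theta\big(1-\Psi(|b-a|^2)\big)\big]-CN^{-1/4}.
\end{align*}
\end{prop}

We first deduce the two remaining theorems from it.

\begin{proof}[Proof of Theorem \ref{upper}]
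If $\nu>1/\eta$, the claim follows from Lemma \ref{crude} and (\ref{w0S}). So suppose that $\nu\leq1/\eta$.

We apply Lemma \ref{integrated} with $y_1=1-\eta$. The integrand is at least $-1$ for $y\leq\eta$, so that $\E[\Theta(D+\kappa w_0-1)]\leq\eta+6\epsilon$. By Proposition \ref{key},
\begin{align}\label{almost}
\kappa w_0\,\E[\Theta]\leq\E\big[\Psi(|b-a|^2)\big]+\eta+CN^{-1/4}.
\end{align}

The function $\Psi$ is convex on $[0,\frac12]$ and concave on $[\frac12,\infty)$, and $0\leq\Psi'\leq1$. For $X_0\geq1$, its tangent line at $X_0$ takes the value $X_0^2(X_0-1)/(1+X_0)^3\geq0$ at the origin. Hence this tangent line lies above $\Psi$ on all of $[0,\infty)$. Choosing $X_0=\nu/y\geq1$ and using (\ref{Xbound}), we obtain
\begin{align*}
\E\big[\Psi(|b-a|^2)\big]\leq\int_0^1\frac{\nu^2\,dy}{(\nu+y)^2}+\frac CN=\frac{\nu}{1+\nu}+\frac CN=\frac\kappa2+\frac CN .
\end{align*}
By Lemma \ref{bounds}, we have $\E[\Theta]\geq1-2\eta-CN^{-1/2}$. Since $\kappa w_0\leq4$ and $\kappa\geq1$, inequality (\ref{almost}) gives $w_0\leq\frac12+9\eta+CN^{-1/4}$. We conclude with (\ref{w0S}).
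\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is Theorem \ref{lower} for $n\geq8$ and Example \ref{CH} for $n<8$. The upper bound is Theorem \ref{upper}, with $\varepsilon_n=\inf_\eta\,(5\eta+C_\eta n^{-1/4})$.
\end{proof}

It remains to prove Proposition \ref{key}. This takes two ingredients: the function $\ip ab$ is close to $1$ (Section \ref{secangle}), and $E$ satisfies a linear constraint coming from the K\"ahler condition (Section \ref{seckahler}). All uses of (\ref{ibp}) below are justified for almost every $t$ by Lemma \ref{bounds}.

\subsection{The inner product of $a$ and $b$}\label{secangle}
Let $\zeta=\ip ab-1$.

\begin{lemma}\label{angle}
We have $\E[\Theta\min(1,|\zeta|)]\leq CN^{-1/4}$.
\end{lemma}

\begin{proof}
By (\ref{first}), we have $\dv a+N\ip ab=N\zeta-w$. So (\ref{ibp}) with $Y=\Theta\tanh(\zeta)\,a$ and Lemma \ref{bounds} give
\begin{align*}
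N\,\E[\Theta\,\zeta\tanh\zeta]\leq C\,\E\big[\Theta|w|+|\nabla\Theta|+\Theta\,(|b||\nabla a|+|\nabla b|)\big]\leq C\sqrt N .
\end{align*}
The claim follows from $\min(1,|\zeta|)^2\leq C\zeta\tanh\zeta$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The K\"ahler identity}\label{seckahler}
Define
\begin{gather*}
j=\ip{b}{Ja},\qquad q=1+j^2,\qquad r=1+|b-a|^2,\\
c=a+jJa,\qquad V=\frac{2c}{r}-\frac{q\,b}{r^2}.
\end{gather*}
Since $|a|^2\leq\frac32$, both $|b|$ and $|j|$ are at most $C\sqrt r$, and both $|\nabla r|$ and $|\nabla j|$ are at most $C\sqrt r\,(|\nabla a|+|\nabla b|)$. Thus $V$ is a combination of $a$, $Ja$ and $b$ with bounded coefficients. As $J$ is parallel and $R$ is $J$-invariant, we get
\begin{align}\label{Vbounds}
\begin{gathered}
|V|\leq C,\qquad|\nabla V|\leq C(|\nabla a|+|\nabla b|),\\
R(V,V)\leq C\big(R(a,a)+R(b,b)\big).
\end{gathered}
\end{align}

\begin{lemma}\label{kahler}
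We have $\big|\E\big[\Theta\big(E(Jb,JV)-\ip cV\big)\big]\big|\leq CN^{-1/2}$.
\end{lemma}

\begin{proof}
Because $\ddb f$ is closed, the tensor $\nabla^2f+\nabla^2f(J\cdot,J\cdot)$ has divergence $d\Delta f$. On the other hand, $\dv\nabla^2f=d\Delta f+\Ric(\nabla f,\cdot)$. Therefore $\nabla^2f(J\cdot,J\cdot)$ has divergence $-\Ric(\nabla f,\cdot)$. By (\ref{defE}), the symmetric tensor
\begin{align*}
T:=g+s^{-1}\nabla^2f(J\cdot,J\cdot)=Ja\otimes Ja-E(J\cdot,J\cdot)
\end{align*}
satisfies $\dv T=(N+2)a-R(a,\cdot)$. We apply (\ref{ibp}) to $Y=T(\Theta V)$ and divide by $N$. Since $T(b,V)+\ip aV=\ip cV-E(Jb,JV)$, the result is
\begin{multline*}
\E\big[\Theta\big(E(Jb,JV)-\ip cV\big)\big]\\
=\frac1N\,\E\big[2\Theta\ip aV-\Theta R(a,V)+\ip{T}{\nabla(\Theta V)}\big].
\end{multline*}
By Lemma \ref{bounds} and (\ref{Vbounds}),
\begin{align*}
\E\big[\Theta(|T|^2+R(a,a))\big]\leq C,\qquad\E\Big[\frac{|\nabla(\Theta V)|^2}{\Theta}+\Theta R(V,V)\Big]\leq CN .
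\end{align*}
As $R\geq0$, the Cauchy--Schwarz inequality bounds the right hand side by $CN^{-1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Expanding the squared norm of $E-\frac12(Jb\otimes JV+JV\otimes Jb)$ gives
\begin{align*}
|E|^2\geq2E(Jb,JV)-\tfrac12\big(|b|^2|V|^2+\ip bV^2\big).
\end{align*}
By Lemma \ref{kahler}, it follows that $\E[\Theta|E|^2]\geq\E[\Theta\Lambda]-CN^{-1/2}$, where
\begin{align*}
\Lambda=2\ip cV-\tfrac12\big(|b|^2|V|^2+\ip bV^2\big).
\end{align*}
To evaluate $\Lambda$, we introduce the bounded functions
\begin{align*}
\rho=\frac qr,\qquad\beta_1=\frac{|b|^2}{r},\qquad\beta_2=\frac{|c|^2}{r},\qquad\beta_3=\frac{\ip bc}{r}.
\end{align*}
In terms of these,
\begin{align*}
\Lambda=4\beta_2-2\rho\beta_3-\tfrac12\beta_1(4\beta_2-4\rho\beta_3+\rho^2\beta_1)-\tfrac12(2\beta_3-\rho\beta_1)^2 ,
\end{align*}
and this polynomial equals $1-(1-\rho)^2$ when $\beta_1=1$ and $\beta_2=\beta_3=\rho$. From the definitions, we have
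\begin{align*}
|b|^2=r+2\zeta-\frac ws,\qquad|c|^2=q\Big(1+\frac ws\Big),\qquad\ip bc=q+\zeta .
\end{align*}
Consequently,
\begin{align*}
\Lambda\geq1-(1-\rho)^2-C\Big(\min(1,|\zeta|)+\frac{|w|}{s}\Big).
\end{align*}
Finally, $j=\ip{b-a}{Ja}$, so that $1\leq q\leq1+|a|^2(r-1)$. This means that $\frac1r\leq\rho\leq1+\frac2s$, and hence
\begin{align*}
(1-\rho)^2\leq\Big(1-\frac1r\Big)^2+\frac4{s^2}=\Psi(|b-a|^2)+\frac4{s^2}.
\end{align*}
The proposition now follows from Lemma \ref{angle} and the bound $\Theta|w|\leq C\sqrt N$ of Lemma \ref{bounds}. \qed

\begin{thebibliography}{WYZR06}

\bibitem[BE85]{BE85} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985.

\bibitem[Bla86]{Bla86} J. Bland, \emph{The Einstein--K\"ahler metric on $\{|z|^2+|w|^{2p}<1\}$}, Michigan Math. J. \textbf{33} (1986).

\bibitem[Cal79]{Cal79} E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979).

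\bibitem[ChY75]{ChY75} S.-Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975).

\bibitem[CY81]{CY81} J. Cheeger and S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. \textbf{34} (1981).

\bibitem[HS02]{HS02} A. Hwang and M. Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[Kot07]{Kot07} B. Kotschwar, \emph{Hamilton's gradient estimate for the heat kernel on complete manifolds}, Proc. Amer. Math. Soc. \textbf{135} (2007).

\bibitem[L\'eo17]{Leo17} C. L\'eonard, \emph{On the convexity of the entropy along entropic interpolations}, Measure Theory in Non-Smooth Spaces, De Gruyter, 2017.

\bibitem[Liu14]{Liu14} G. Liu, \emph{K\"ahler manifolds with Ricci curvature lower bound}, Asian J. Math. \textbf{18} (2014).

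\bibitem[LW02]{LW02} P. Li and J. Wang, \emph{Complete manifolds with positive spectrum, II}, J. Differential Geom. \textbf{62} (2002).

\bibitem[LY86]{LY86} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986).

\bibitem[Mun09]{Mun09} O. Munteanu, \emph{A sharp estimate for the bottom of the spectrum of the Laplacian on K\"ahler manifolds}, J. Differential Geom. \textbf{83} (2009).

\bibitem[MW19]{MW19} O. Munteanu and L. Wang, \emph{Gradient estimate for harmonic functions on K\"ahler manifolds}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[WYZR06]{WYZR06} A. Wang, W. Yin, L. Zhang and G. Roos, \emph{The K\"ahler--Einstein metric for some Hartogs domains over symmetric domains}, Sci. China Ser. A \textbf{49} (2006).

\bibitem[Yau75]{Yau75} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975).

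\end{thebibliography}

\end{document}
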